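\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,epigraph}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\fF}{\mathbb{F}}
\newcommand{\tee}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DL}{\mathbf{D}^b(\mathrm{mod}\,\Lambda)}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

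\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{exercise}[theorem]{Exercise}

\begin{document}
\title{$t$-structures are weak torsion theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiorenza and Loregian identified the $t$-structures on a stable $\infty$-category $\C$ with its normal torsion theories. We remove from this description normality, uniqueness of lifts, the enhancement, the triangles and the shift. The $t$-structures on a triangulated category $\D$ are exactly the weak factorization systems on the \emph{ordinary} category $\D$ whose two classes are 3-for-2, if and only if every direct factor of $\D$ is closed under the shift. This condition holds whenever $\D$ has no semisimple factor. With an exception of the same kind, every weak factorization system on $\Ho(\C)$ is one on $\C$. Unique lifts are rare: the bounded derived category of a connected finite-dimensional algebra has a nontrivial orthogonal factorization system if and only if the algebra is piecewise hereditary.
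\end{abstract}
\maketitle

\section{Introduction.}
This paper determines how much structure is needed in order to recognize a $t$-structure as a factorization system. Fiorenza and Loregian \cite[\S\textbf{4}]{FL} proved that $t$-structures on a stable $\infty$-category $\C$ correspond bijectively to \emph{normal torsion theories}. These are the orthogonal factorization systems $(\E,\M)$ on $\C$ in which both classes are 3-for-2, and in which the fibre $K$ of each associated reflection $X\to RX$ has $K\to0$ in $\E$. The system attached to a $t$-structure $\tee$ is
\[
\fF(\tee)=\big(\{f\mid \tau_{<0}f\text{ is invertible}\},\ \{g\mid\tau_{\ge0}g\text{ is invertible}\}\big).
\]
The introduction of \cite{FL} observes that a 1-categorical counterpart was missing from the literature, although Rosick\'y and Tholen \cite[Remark \textbf{4.11}]{RT} had proposed applying their torsion theories to triangulated categories. The difficulty is that the axioms of a $t$-structure involve the shift and the triangles, whereas an ordinary lifting property mentions neither. We are thus led to ask:
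\begin{quote}
Can the $t$-structures on $\C$, and more generally all of its factorization systems, be recovered from the ordinary category $\Ho(\C)$ alone?
\end{quote}
The answer is yes, except in the presence of semisimple direct factors. Call \emph{weak torsion theory} a weak factorization system on an ordinary category whose two classes are 3-for-2. Our main result (Theorem \ref{thm:main}) classifies these on every triangulated category $\D$, enhanced or not, and has the following consequence.
\begin{quote}
The map $\tee\mapsto\fF(\tee)$ is a bijection from $t$-structures to weak torsion theories on $\D$ if and only if every direct factor of the category $\D$ is closed under the shift. It suffices to test this on the factors that are abelian.
\end{quote}
The theorem of \cite{FL} follows, for every $\C$ (Corollary \ref{cor:FL}).

The 3-for-2 property is not essential to this phenomenon. Theorem \ref{thm:coherent} attaches to \emph{any} weak factorization system on $\Ho(\C)$ an abelian direct factor of the idempotent completion, which vanishes exactly when the system is a weak factorization system on $\C$. For instance, the $\infty$-category of spectra and the ordinary stable homotopy category have the same weak factorization systems.

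One does have to give up uniqueness of lifts. Theorem \ref{thm:strict} says when $\fF(\tee)$ is orthogonal in the 1-categorical sense; for the standard $t$-structure of a finite-dimensional algebra $\Lambda$, this happens exactly when $\Lambda$ is quasitilted. For connected $\Lambda$, the category $\DL$ has a nontrivial orthogonal factorization system of any kind exactly when $\Lambda$ is piecewise hereditary (Theorem \ref{thm:ph}).

\medskip\noindent\textbf{Organization of the paper.}
Section \textbf{2} translates lifting properties into the Freyd envelope. Section \textbf{3} compares weak factorization systems on $\C$ and on $\Ho(\C)$. Section \textbf{4} proves the main theorem, and Section \textbf{5} deals with unique lifts. The last section offers three examples as exercises; nothing else depends on them.

\medskip\noindent\textbf{Earlier work.}
The closest result is due to Loregian and Virili \cite[Theorem \textbf{I}]{LV}, who extended \cite{FL} to all triangulated categories. They keep normality, and they replace lifting by a relation of \emph{homotopy orthogonality} defined through cones and shifts. One of their two conditions reappears in Proposition \ref{prop:lifting}; in Section \textbf{3} we deduce it from ordinary lifting and factorization. Weak factorization systems defined by conditions on cones, and their relation to cotorsion pairs, are studied in \cite{MYZZ}.

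Keller and Vossieck \cite{KV} showed that a coreflective subcategory closed under extensions \emph{and under the shift} is the aisle of a $t$-structure; see also \cite[Theorem \textbf{1.4}]{CGR} and \cite[Prop.~\textbf{1.2.1.16}]{HA}. This already implies that normality is redundant for torsion theories on $\C$ itself, and we claim no novelty there. The underlying argument, a form of Wakamatsu's lemma, opens our proof of Lemma \ref{lem:triangles}. The subcategory that we call the core is the one used by Nakaoka \cite{Nak} for cotorsion pairs; the new point is that in our situation it splits off. The passage from factorization systems to reflections goes back to \cite{CHK}, and the use of cancellation to pass from weak to orthogonal systems is classical, see \cite[Prop.~\textbf{2.3}]{RT}. Section \textbf{5} quotes one theorem from \cite{HRS} and one from \cite{HZ}.

\medskip\noindent\textbf{Notation and conventions.}
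Throughout, $\C$ is a stable $\infty$-category \cite{HA} and $\D$ is a triangulated category. Subcategories are full and closed under isomorphism. The symbols $\mathcal X^\perp$ and ${}^\perp\mathcal X$ refer to the vanishing of $\D(-,-)$, with no shifts involved. For each arrow $f$ we fix a triangle
\[
A\xrightarrow{f}B\xrightarrow{\alpha_f}C_f\xrightarrow{\beta_f}A[1].
\]
As in \cite{FL}, a $t$-structure is a pair $(\D_{\ge0},\D_{<0})$ such that $\D(\D_{\ge0},\D_{<0})=0$, $\D_{\ge0}[1]\subseteq\D_{\ge0}$, $\D_{<0}[-1]\subseteq\D_{<0}$, and every $X$ lies in a triangle $X_{\ge0}\to X\to X_{<0}\to X_{\ge0}[1]$ with $X_{\ge0}\in\D_{\ge0}$ and $X_{<0}\in\D_{<0}$. We put $\D_{\ge n}=\D_{\ge0}[n]$ and $\D_{\le n}=\D_{<0}[n+1]$.

\section{Weak factorization systems.}
\begin{definition}
Let $f\colon A\to B$ and $g\colon X\to Y$ be arrows of a category or of an $\infty$-category. We write $f\boxslash g$ if every commutative square from $f$ to $g$ has a diagonal, that is, if
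\[\tag{$\star$}
\Map(B,X)\longrightarrow\Map(A,X)\times_{\Map(A,Y)}\Map(B,Y)
\]
is surjective on components. A \emph{weak factorization system} is a pair $(\E,\M)$ of classes of arrows such that $\E=\{f\mid f\boxslash\M\}$, $\M=\{g\mid\E\boxslash g\}$, and every arrow is a composite $me$ with $e\in\E$ and $m\in\M$. It is \emph{orthogonal} if $(\star)$ is an equivalence for all $f\in\E$ and $g\in\M$.
\end{definition}
We use two standard facts. The first is the \emph{retract argument}: if $\E\boxslash\M$, every arrow factors, and both classes are closed under retracts, then $(\E,\M)$ is a weak factorization system. The second is that the left class of an orthogonal system is \emph{cancellative}, meaning that $f,hf\in\E$ imply $h\in\E$, while the right class has the dual property \cite[Prop.~\textbf{5.2.8.6}]{HTT}. A class is \emph{3-for-2} if it contains all of $f,h,hf$ whenever it contains two of them.

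A factorization system on $\D$, weak or orthogonal, always means one on the underlying ordinary category.

\begin{remark}
Lifting in $\Ho(\C)$ is strictly weaker than lifting in $\C$. The arrow $X\to0$ always lifts against $0\to X[1]$ in $\Ho(\C)$. In $\C$, the pushout square defining $X[1]$ has a diagonal only when $X=0$.
\end{remark}

\begin{definition}
A subcategory $\W$ of an additive category is a \emph{direct factor} if there is a subcategory $\W'$ such that all arrows between $\W$ and $\W'$, in either direction, vanish, and every object is a sum $W\oplus W'$ with $W\in\W$ and $W'\in\W'$.
\end{definition}
Monomorphisms and epimorphisms split in a triangulated category. Hence a direct factor of $\D$ which is an abelian category is semisimple, in the sense that its short exact sequences split.

\subsection{\textsc{The Freyd envelope.}}
Let $\A$ be the category of finitely presented additive functors $\D^{\mathrm{op}}\to\mathbf{Ab}$, and regard $\D$ as a full subcategory by the Yoneda embedding. We need the following facts, due to Freyd \cite{Fre}; see \cite[\S\textbf{5.1}]{Nee}.
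\begin{itemize}
\item $\A$ is abelian, the shift extends to an exact autoequivalence of $\A$, and triangles of $\D$ give long exact sequences in $\A$.
\item Every object of $\A$ is the kernel of an arrow of $\D$, and also the cokernel of one.
\item The projective objects of $\A$ coincide with the injective ones, and are the retracts of objects of $\D$. They form the idempotent completion $\D^\natural$.
\end{itemize}
This list is self-dual. Kernels, cokernels and images are taken in $\A$. Every arrow $f$ of $\D$ gives an exact sequence
\[\tag{$\star\star$}
0\to\coker f\to C_f\to(\ker f)[1]\to0,
\]
whose outer terms are $\im\alpha_f$ and $\im\beta_f$.

\subsection{\textsc{Two kinds of lifting.}}
\begin{lemma}\label{lem:ker}
If $f\boxslash g$ in $\D$, then $\A(\ker f,\ker g)=0$ and $\A(\coker f,\coker g)=0$.
\end{lemma}
\begin{proof}
Let $f\colon A\to B$ and $g\colon X\to Y$. Since $X$ is injective, any $k\colon\ker f\to\ker g$ extends to $a\colon A\to X$. Since $ga$ kills $\ker f$ and $Y$ is injective, $ga=bf$ for some $b$. A diagonal $d$ gives $a=df$, so $k=0$. The second claim is dual.
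\end{proof}

Condition (3) below is condition \textsc{ho2} in the definition of homotopy orthogonality in \cite{LV}.

\begin{proposition}\label{prop:lifting}
For $f\colon A\to B$ and $g\colon X\to Y$ in $\D$, the following are equivalent:
\begin{enumerate}
\item $f\boxslash g$ in $\D$, and $\A((\ker f)[1],\coker g)=0$;
\item the groups $\A(\ker f,\ker g)$, $\A(\coker f,\coker g)$ and $\A((\ker f)[1],\coker g)$ vanish;
\item the only $\varphi\colon C_f\to C_g$ with $\beta_g\varphi\alpha_f=0$ is $\varphi=0$.
\end{enumerate}
If $\D=\Ho(\C)$, they are equivalent to $f\boxslash g$ in $\C$. If in that case they hold and $\D(C_f[n],C_g)=0$ for all $n\ge1$, then $(\star)$ is an equivalence for $\C$.
\end{proposition}
\begin{proof}
(1)$\Rightarrow$(2) is Lemma \ref{lem:ker}.

(2)$\Rightarrow$(3). If $\beta_g\varphi\alpha_f=0$, then $\varphi$ is a morphism between the sequences $(\star\star)$ of $f$ and $g$. It vanishes on both outer terms, so it is induced by an arrow $(\ker f)[1]\to\coker g$. This arrow is zero too.

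(3)$\Rightarrow$(1). An arrow $(\ker f)[1]\to\coker g$ induces $\varphi\colon C_f\to C_g$ with $\varphi\alpha_f=0$, so it vanishes. Now let $ga=bf$, and complete $(a,b)$ to a morphism of triangles by $\varphi$. Then $\beta_g\varphi\alpha_f=\beta_g\alpha_gb=0$, so $\varphi=0$. Thus $\alpha_gb=0$, and $b=gd_1$ for some $d_1$. As $g(a-d_1f)=0$, we have $a-d_1f=\beta_g[-1]\,x$ with $x\colon A\to C_g[-1]$. By (3) the arrow $x[1]\beta_f$ is zero, so $x=d_2f$ for some $d_2$. Then $d_1+\beta_g[-1]\,d_2$ is a diagonal.

If $\D=\Ho(\C)$, the map $(\star)$ is $\Omega^\infty$ of the second map in the fibre sequence of mapping spectra
\[
\hom(C_f,C_g[-1])\to\hom(B,X)\to\hom(A,X)\times_{\hom(A,Y)}\hom(B,Y).
\]
It is surjective on $\pi_0$ exactly when the first map is injective on $\pi_{-1}$. On $\pi_{-1}$ the first map is $\varphi\mapsto\pm\beta_g\varphi\alpha_f$, so this is condition (3). The last claim follows from the same long exact sequence, since $\pi_{n-1}$ of the fibre is $\D(C_f[n],C_g)$.
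\end{proof}

\begin{definition}
A weak factorization system $(\E,\M)$ on $\D$ is \emph{coherent} if the conditions of Proposition \ref{prop:lifting} hold for all $f\in\E$ and $g\in\M$.
\end{definition}

\begin{lemma}\label{lem:cones}
Let $(\E,\M)$ be coherent. If $f\in\E$, then $0\to C_f$ lies in $\E$. If $g\in\M$, then $C_g[-1]\to0$ lies in $\M$.
\end{lemma}
\begin{proof}
By $(\star\star)$ and condition (2), $\A(C_f,\coker g)=0$ for every $g\in\M$. So $0\to C_f$ satisfies (2) against $\M$, and lies in $\E$. The other claim is dual.
\end{proof}

\begin{proposition}\label{prop:infty}
The weak factorization systems on $\C$ are exactly the coherent weak factorization systems on $\Ho(\C)$. Such a system is orthogonal on $\C$ if and only if its left class is cancellative.
\end{proposition}
\begin{proof}
Let $(\E,\M)$ be a weak factorization system on $\C$. Condition (2) of Proposition \ref{prop:lifting} passes to retracts of $f$ and $g$ in $\Ho(\C)$, so both classes are closed under such retracts. By condition (1) and the retract argument, $(\E,\M)$ is a coherent system on $\Ho(\C)$. Conversely, for a coherent system we have $\E\boxslash\M$ in $\C$. An arrow lifting against $\M$ in $\C$ does so in $\Ho(\C)$, hence lies in $\E$, and dually.

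Suppose that $\E$ is cancellative, and let $f\in\E$. If $0\to Z$ lies in $\E$, then so does $Z\to0$, and hence so does $0\to Z[1]$ by Lemma \ref{lem:cones}. Starting from $Z=C_f$, we find that $C_f[n-1]\to0$ lies in $\E$ for all $n\ge1$. Condition (3) for this arrow and $g\in\M$ says that $\D(C_f[n],C_g)=0$. So the system is orthogonal by Proposition \ref{prop:lifting}. The converse was recalled above.
\end{proof}

\section{Coherence is almost automatic.}
\epigraph{[\dots] trattando l'ombre come cosa salda.}{Dante, \emph{Purgatorio} XXI}
In this section $(\E,\M)$ is an arbitrary weak factorization system on $\D$. We consider the subcategories
\[
\K=\{\ker f\mid f\in\E\},\qquad \N=\{\coker g\mid g\in\M\},\qquad \W=\K[1]\cap\N
\]
of $\A$, and we call $\W$ the \emph{defect} of the system.

\begin{theorem}\label{thm:coherent}
The defect is an abelian direct factor of $\D^\natural$, and it is zero if and only if $(\E,\M)$ is coherent. Consequently, if $\D^\natural$ has no nonzero abelian direct factor, every weak factorization system on $\D$ is coherent. When idempotents split in $\D$, the converse also holds.
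\end{theorem}
We prepare the proof with three lemmas.

\begin{lemma}\label{lem:torsion}
An object $Z\in\A$ lies in $\K$ if and only if $\A(Z,\ker g)=0$ for all $g\in\M$. The class $\K$ is closed under quotients and finite sums, and every object of $\A$ has a largest subobject in $\K$.

Dually, $Z\in\N$ if and only if $\A(\coker f,Z)=0$ for all $f\in\E$. The class $\N$ is closed under subobjects and finite sums, and every object has a largest quotient in $\N$.
\end{lemma}
\begin{proof}
Write $Z=\ker u$ and factor $u=me$. There is an exact sequence
\[
0\to\ker e\to Z\to\ker m.
\]
If $\A(Z,\ker m)=0$, then $Z=\ker e\in\K$. Together with Lemma \ref{lem:ker}, this gives the description of $\K$, and the closure properties follow. For arbitrary $Z$, a subobject lying in $\K$ maps trivially to $\ker m$, so it is contained in $\ker e$.
\end{proof}

\begin{lemma}\label{lem:proj}
Every object of $\W$ is projective, and hence injective.
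\end{lemma}
\begin{proof}
Let $W=(\ker f)[1]$ lie in $\N$, with $f\colon A\to B$ in $\E$. Write $\beta_f=\iota\pi$, where $\pi\colon C_f\to W$ is epic and $\iota\colon W\to A[1]$ is monic. Factor $0\to C_f$ as an arrow $0\to P$ of $\E$ followed by an arrow $r\colon P\to C_f$ of $\M$.

The pair $(0,\alpha_f)$ is a commutative square from $f$ to $r$. So there is $d\colon B\to P$ with $df=0$ and $rd=\alpha_f$. Write $d=c\alpha_f$. Then $(1-rc)\alpha_f=0$, and therefore
\[
1_{C_f}=rc+\xi\beta_f\qquad\text{for some }\xi\colon A[1]\to C_f.
\]
Now $P$ is the cokernel of an arrow of $\E$ and $W\in\N$, so $\pi r=0$. Thus $\pi=\pi\xi\iota\pi$. Cancelling $\pi$ gives $\pi\xi\iota=1_W$, so $W$ is a retract of $A[1]$.
\end{proof}

\begin{lemma}\label{lem:split}
Every subobject of an object of $\W$ is a direct summand. In particular, $\W$ is closed under subobjects and quotients.
\end{lemma}
\begin{proof}
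Let $H\subseteq W\in\W$. By Lemma \ref{lem:proj}, $W$ is a summand of some $C\in\D$. Choose an arrow $Y\to C$ of $\D$ with image $H$, and complete it to a triangle $X\xrightarrow{u}Y\to C\to X[1]$. Then
\[
\coker u\cong H,\qquad \ker u\cong(C/H)[-1].
\]
Let $K\subseteq\ker u$ correspond to $(W/H)[-1]$. By Lemma \ref{lem:torsion}, $K\in\K$ and $H\in\N$.

Factor $u$ as $X\xrightarrow{e}Z\xrightarrow{m}Y$. The arrow $K\to\ker m$ induced by $e$ is zero, so $e$ kills $K$. The arrow $\coker e\to\coker u$ induced by $m$ is zero, so $\im m=\im u$. Hence the epimorphism $q\colon X/K\to\im u$ factors through $Z$. Its kernel $(C/W)[-1]$ is injective, so $q$ splits. It follows that $\im u$ is a retract of $Z$, and so is injective. Then $Y\cong\im u\oplus H$. Thus $H$ is injective, and splits off $W$.

The last assertion follows because $\K[1]$ and $\N$ are closed under summands.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coherent}]
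By Proposition \ref{prop:lifting}, coherence means that $\A(\K[1],\N)=0$. The image of an arrow from $\K[1]$ to $\N$ lies in $\W$, by Lemma \ref{lem:torsion}. So coherence is equivalent to $\W=0$. By Lemma \ref{lem:split}, $\W$ is abelian.

For $Z\in\A$, let $tZ$ be its largest subobject in $\K[1]$, and let $\Phi Z$ be the largest quotient of $tZ$ in $\N$. This defines an additive functor $\Phi\colon\A\to\W$ which is the identity on $\W$. Since $\Phi Z$ is projective, $tZ\to\Phi Z$ has a section. The resulting monomorphism $\Phi Z\to Z$ is inverted by $\Phi$, and it splits because $\Phi Z$ is injective. Hence $Z\cong\Phi Z\oplus Z'$ with $\Phi Z'=0$.

Consider an arrow, in either direction, between an object of $\W$ and an object $Z'$ killed by $\Phi$. Its image lies in $\W$, so it is projective and injective, and therefore a summand of $Z'$. It is then killed by $\Phi$, and so it is zero. Thus $\W$ is a direct factor of $\A$. Since $\W\subseteq\D^\natural$ and $\D^\natural$ is closed under summands, $\W$ is a direct factor of $\D^\natural$.

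For the converse, let $\W_0$ be a nonzero abelian direct factor of $\D$. Take the product of the system (epi, mono) on $\W_0$ and the system (iso, all) on its complement. For $0\ne W\in\W_0$, the arrow $W\to0$ lies in the left class and $0\to W[1]$ lies in the right class. So $W[1]$ belongs to the defect.
\end{proof}

Combining the theorem with Proposition \ref{prop:infty}, we obtain:
\begin{corollary}\label{cor:same}
Suppose that $\Ho(\C)^\natural$ has no nonzero abelian direct factor. Then $\C$ and the ordinary category $\Ho(\C)$ have the same weak factorization systems. The orthogonal factorization systems on $\C$ are the weak factorization systems on $\Ho(\C)$ with cancellative left class.\qed
\end{corollary}

\begin{example}\label{ex:gen}
Suppose that idempotents split in $\D$. Let $G$ be an object such that every nonzero object receives a nonzero arrow from some $G[n]$, and such that $\End(G)$ is connected, i.e.\ has no central idempotents besides $0$ and $1$. A direct factor determines a central idempotent of each $\End(G[n])$, so a nonzero direct factor contains some $G[n]$. If that factor is abelian, it is semisimple, and then $\End(G)$ is von Neumann regular.

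Hence the following categories have no nonzero abelian direct factor: the homotopy categories of spectra and of finite spectra, the derived category of a connected ring that is not von Neumann regular, and $\DL$ for a connected non-semisimple finite-dimensional algebra $\Lambda$.
\end{example}

\section{$t$-structures are weak torsion theories.}
\epigraph{[\dots] un Mapa del Imperio, que ten\'ia el tama\~no del Imperio y coincid\'ia puntualmente con \'el.}{J.~L.~Borges, \emph{Del rigor en la ciencia}}
We come to the main theorem. Neither of the two notions it compares refers to the shift or to triangles.

\subsection{\textsc{Weak torsion theories and reflective pairs.}}
\begin{definition}
A \emph{weak torsion theory} on $\D$ is a weak factorization system $(\E,\M)$ whose two classes are 3-for-2. We put
\[
0/\E=\{X\mid (0\to X)\in\E\},\qquad \M/0=\{X\mid(X\to0)\in\M\}.
\]
A \emph{reflective pair} is a pair $(\T,\F)$ of subcategories such that $\T={}^\perp\F$ is coreflective and $\F=\T^\perp$ is reflective. We denote the coreflection by $\eps_X\colon SX\to X$ and the reflection by $\eta_X\colon X\to RX$.
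\end{definition}
Every $t$-structure is a reflective pair, with $S=\tau_{\ge0}$ and $R=\tau_{<0}$ \cite[\S\textbf{1.3}]{BBD}.

\begin{theorem}\label{thm:main}
Let $\D$ be any triangulated category.
\begin{itemize}
\item[(i)] The assignment $(\E,\M)\mapsto(\T,\F)=(0/\E,\M/0)$ is a bijection from weak torsion theories to reflective pairs. Under its inverse, $\E$ and $\M$ are the classes of arrows inverted by $R$ and by $S$ respectively.
\item[(ii)] The defect of a weak torsion theory is $\W=\T[1]\cap\F$. It is an abelian direct factor of $\D$, and $\W\cap\W[1]=0$. It vanishes if and only if $(\T,\F)$ is a $t$-structure.
\item[(iii)] The following are equivalent:
\begin{itemize}
\item[(a)] $\tee\mapsto\fF(\tee)$ is a bijection from $t$-structures to weak torsion theories;
\item[(b)] every direct factor of $\D$ is closed under $[1]$;
\item[(c)] every abelian direct factor of $\D$ is closed under $[1]$.
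\end{itemize}
\end{itemize}
\end{theorem}
We divide the proof into separate statements.

\begin{lemma}\label{lem:pair}
If $(\E,\M)$ is a weak torsion theory, then $(\T,\F)=(0/\E,\M/0)$ is a reflective pair. The classes $\E$ and $\M$ consist of the arrows inverted by $R$ and by $S$ respectively.
\end{lemma}
\begin{proof}
By 3-for-2, $0\to Y$ lies in $\M$ if and only if $Y\to0$ does; this is the Sator lemma of \cite{FL}. Let $f\in\E$ and $Y\in\F$. Lifting against $Y\to0$ shows that $\D(f,Y)$ is surjective, and lifting against $0\to Y$ shows that it is injective. So factoring $X\to0$ produces a reflection $\eta_X\in\E$ onto $\F$, and $R$ inverts every arrow of $\E$.

Conversely, suppose that $R$ inverts $f\colon A\to B$. Then $\eta_Bf=Rf\,\eta_A$ lies in $\E$, and so does $f$, by 3-for-2. In particular $\T=\{X\mid RX=0\}={}^\perp\F$. The rest is dual.
\end{proof}

\subsection{\textsc{The core of a reflective pair.}}
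Fix a reflective pair $(\T,\F)$, and call $\V=\T[1]\cap\F$ its \emph{core}. Being orthogonals, $\T$ and $\F$ are closed under extensions and summands.

\begin{lemma}\label{lem:triangles}
Let $X\in\D$.
\begin{enumerate}
\item There is a triangle $SX\xrightarrow{\eps_X}X\xrightarrow{\eta_X}RX\xrightarrow{\delta_X}SX[1]$, and $\delta$ is natural in $X$.
\item Every triangle $T\to X\to F\to T[1]$ with $T\in\T$ and $F\in\F$ is isomorphic, by the identity on $X$, to the sum of this triangle and a triangle $V[-1]\to0\to V\xrightarrow{1}V$ with $V\in\V$.
\item We have $\delta_Xx=0$ if the domain of $x$ lies in $\T[1]$, and $y\delta_X=0$ if the codomain of $y$ lies in $\F$. In particular, $\delta_X=0$ if $RX$ or $SX[1]$ lies in $\V$.
\item If $X\in\T[1]$, then $RX\in\V$. If $X\in\F[-1]$, then $SX[1]\in\V$. In both cases $\eta_X$ is a split epimorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Form a triangle $SX\xrightarrow{\eps_X}X\xrightarrow{p}Q\xrightarrow{\delta}SX[1]$, and let $x\colon T\to Q$ with $T\in\T$. Complete $\delta x$ to a triangle $SX\xrightarrow{i}T'\to T\xrightarrow{\delta x}SX[1]$. Then $T'\in\T$, and there is $h\colon T'\to X$ with $hi=\eps_X$. Writing $h=\eps_Xh'$, we get $h'i=1$ from the universal property of $\eps_X$. Hence $\delta x=0$. So $x$ lifts to $X$, and then to $SX$, which forces $x=0$. This shows that $Q\in\F$.

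Therefore $p=s\eta_X$ for some $s$. Also $\eta_X=s'p$ for some $s'$, because $\eta_X\eps_X=0$. The universal property of $\eta_X$ gives $s's=1$. Thus $Q\cong RX\oplus Q'$, and $p$ has components $\eta_X$ and $0$. Then $Q'[-1]$ is a summand of $SX$ on which $\eps_X$ vanishes, so $Q'=0$ by the universal property of $\eps_X$. This gives the triangle. For $f\colon X\to Y$, any completion of $(Sf,f)$ to a morphism of triangles has third component $Rf$, which proves naturality.

(2) The arrow $i\colon T\to X$ is $\eps_Xs$ for some $s$. Also $\eps_X=is'$ for some $s'$, because $\D(SX,F)=0$. Then $ss'=1$, so $T\cong SX\oplus T'$ with $i=(\eps_X,0)$. The triangle decomposes accordingly. The object $V=T'[1]$ is a summand of $F$, so it lies in $\V$.

(3) This follows from the universal properties of $\eps_X$ and $\eta_X$, since $\eps_X[1]\delta_Xx=0$ and $y\delta_X\eta_X=0$.

(4) Apply closure under extensions to $X\to RX\to SX[1]$ in the first case, and to $RX\to SX[1]\to X[1]$ in the second. Then $\delta_X=0$ by (3).
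\end{proof}

\begin{proposition}\label{prop:core}
The core $\V$ is an abelian direct factor of $\D$.
\end{proposition}
\begin{proof}
Call an arrow \emph{split} if it is isomorphic to the sum of a zero arrow and the identity of an object of $\V$. Consider $\delta\colon F\to T[1]$ with $F\in\F$ and $T\in\T$, and suppose that $F$ or $T[1]$ lies in $\V$. By Lemma \ref{lem:triangles}(2), $\delta\cong\delta_X\oplus1_V$ for some $X$. One of $RX$ and $SX[1]$ is a summand of an object of $\V$, so $\delta_X=0$ and $\delta$ is split. In particular every arrow of $\V$ is split, and $\V$ is abelian.

Let $X\in\D$ and put $X'=S(X[-1])[1]$. The arrow $\sigma=\eps_{X[-1]}[1]\colon X'\to X$ is a coreflection onto $\T[1]$, and its fibre is $\delta_{X[-1]}$. By Lemma \ref{lem:triangles}(3), $\eta_{X'}$ kills this fibre, so $\eta_{X'}=\rho\sigma$ for some $\rho\colon X\to RX'$. By Lemma \ref{lem:triangles}(4), $RX'\in\V$ and $\rho$ is a split epimorphism. Thus $X\cong RX'\oplus Y$, where $Y$ is the fibre of $\rho$.

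We claim that $Y\in\V^\perp$. Let $w\colon V\to X$ satisfy $V\in\V$ and $\rho w=0$. Write $w=\sigma w'$. Then $w'\colon V\to X'$ is split, and $\eta_{X'}w'=0$. Suppose that $w'$ restricts to a split monomorphism on a summand $V_1$ of $V$. A retraction $X'\to V_1$ factors through $\eta_{X'}$, because $V_1\in\F$, and this forces $V_1=0$. Hence $w'=0$, which proves the claim.

It remains to show that $\D(Y,\V)=0$ for every $Y\in\V^\perp$. An arrow from $Y$ to $V\in\V$ factors through a split arrow $RY\to V$. If the latter is nonzero, $RY$ has a nonzero summand $V_1\in\V$. The inclusion $V_1\to RY$ is killed by $\delta_Y$, so it lifts to $Y$. This contradicts $Y\in\V^\perp$.
\end{proof}

\subsection{\textsc{From pairs to factorization systems.}}
The middle object of the factorization below is the one used in \cite[\S\textbf{4}]{FL}, where the construction is credited to E.~Wofsey. We write $\partial_X=\delta_X[-1]\colon RX[-1]\to SX$.

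\begin{proposition}\label{prop:construct}
Let $\E$ and $\M$ be the classes of arrows inverted by $R$ and by $S$. Then $(\E,\M)$ is a weak torsion theory with $0/\E=\T$ and $\M/0=\F$.
\end{proposition}
\begin{proof}
Both classes are 3-for-2 and closed under retracts. Moreover $0/\E={}^\perp\F=\T$ and $\M/0=\T^\perp=\F$. By the retract argument, it remains to construct factorizations and diagonals.

Let $f\colon X\to Y$. Complete $\delta=\delta_Y\,Rf=Sf[1]\,\delta_X$ to a triangle
\[
SY\xrightarrow{i}Z\xrightarrow{p}RX\xrightarrow{\delta}SY[1].
\]
Every arrow from $SY[1]$ to $\F$ kills $\delta$, so the summand $V$ of Lemma \ref{lem:triangles}(2) is zero. Thus $i$ is a coreflection and $p$ is a reflection. Completing morphisms of triangles, we find $e\colon X\to Z$ and $m\colon Z\to Y$ with
\[
pe=\eta_X,\qquad e\eps_X=i\,Sf,\qquad mi=\eps_Y.
\]
Then $(f-me)\eps_X=0$, so $f-me=h\eta_X=hpe$ for some $h$. Hence $f=(m+hp)e$. Here $e\in\E$ because $pe=\eta_X$, and $m+hp\in\M$ because $(m+hp)i=\eps_Y$.

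Next let $ga=bf$, with $f\colon A\to B$ in $\E$ and $g\colon X\to Y$ in $\M$. Put
\[
\rho=Ra\,(Rf)^{-1}\eta_B\colon B\to RX,\qquad \lambda=\eps_X(Sg)^{-1}\colon SY\to X.
\]
Then $\rho f=\eta_Xa$, $Rg\,\rho=\eta_Yb$ and $g\lambda=\eps_Y$. Since $Sg[1]\,\delta_X\rho=\delta_Y\eta_Yb=0$, we have $\delta_X\rho=0$, so $\rho=\eta_Xd_0$ for some $d_0$. Now $\eta_Y(b-gd_0)=0$, so $b-gd_0=\eps_Ys$ for some $s$. The arrow $d_1=d_0+\lambda s$ satisfies $gd_1=b$ and $\eta_Xd_1=\rho$.

The difference $a-d_1f$ is killed by $\eta_X$, so it factors through $\lambda$. It is also killed by $g$, and $g\lambda=\eps_Y$. Hence $a-d_1f=\lambda\partial_Yx$ for some $x\colon A\to G$, where $G=RY[-1]$. By Lemma \ref{lem:triangles}(3), $\partial_Y\eps_G=0$, so $\partial_Y=k\eta_G$ for some $k\colon RG\to SY$. Since $\eta_G$ is epic by Lemma \ref{lem:triangles}(4), we have $\eps_Yk=0$. Finally $Rf$ is invertible, so $\eta_Gx=d_2f$ for some $d_2\colon B\to RG$. The arrow $d=d_1+\lambda kd_2$ satisfies $df=a$ and $gd=b$.
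\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (i) follows from Lemma \ref{lem:pair} and Proposition \ref{prop:construct}.

(ii) If $V\in\V$, then $V[-1]\to0$ lies in $\E$ and $0\to V$ lies in $\M$. So $\V$ is contained in the defect $\W$. Conversely, let $W\in\W$. By Lemma \ref{lem:torsion}, $\A(\T,W)=0$ and $\A(W,\F[1])=0$. By Lemma \ref{lem:proj}, $W$ is a retract of some $X\in\D$. The retraction kills $\im\eps_X=\ker\eta_X$, so it factors through $RX$, because $W$ is injective. Thus $W$ is a retract of $RX\in\F$. Dually, it is a retract of some $X'\in\T[1]$. The composite $X'\to W\to RX$ factors through $RX'\in\V$, so $W$ is a retract of $RX'$. Idempotents split in the abelian category $\V$, and therefore $W\in\V$.

So $\W=\V$, which is an abelian direct factor by Proposition \ref{prop:core}. We have $\W\cap\W[1]\subseteq\T[1]\cap\F[1]=0$. If $(\T,\F)$ is a $t$-structure, then $\W\subseteq\T\cap\F=0$. Conversely, if $\W=0$, then $R$ kills $\T[1]$ by Lemma \ref{lem:triangles}(4). Hence $\T[1]\subseteq\T$, and $\F[-1]\subseteq\F$ by orthogonality. Lemma \ref{lem:triangles}(1) supplies the required triangles.

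(iii) Assume (a). A direct factor and its complement form a reflective pair, which by (i) and (a) is a $t$-structure. This gives (b). Clearly (b) implies (c). Under (c), every defect of a weak torsion theory satisfies $\W[1]=\W\cap\W[1]=0$, so (a) follows from (i) and (ii).
\end{proof}

\subsection{\textsc{Two consequences.}}
The first one contains the theorem of \cite{FL}.
\begin{corollary}\label{cor:FL}
Let $\C$ be any stable $\infty$-category. For a pair $\fF=(\E,\M)$ of 3-for-2 classes of arrows, the following are equivalent:
\begin{enumerate}
\item $\fF=\fF(\tee)$ for a unique $t$-structure $\tee$;
\item $\fF$ is a normal torsion theory on $\C$;
\item $\fF$ is a weak factorization system on $\C$.
\end{enumerate}
If every abelian direct factor of $\Ho(\C)$ is closed under $[1]$, they are also equivalent to:
\begin{enumerate}
\item[(4)] $\fF$ is a weak factorization system on the ordinary category $\Ho(\C)$.
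\end{enumerate}
\end{corollary}
\begin{proof}
By Theorems \ref{thm:coherent} and \ref{thm:main}, the systems $\fF(\tee)$ are exactly the coherent weak torsion theories. Proposition \ref{prop:infty} then gives (1)$\Leftrightarrow$(3), and shows that $\fF(\tee)$ is orthogonal on $\C$. It is normal because $SX\to X\to RX$ is a fibre sequence. Thus (1) implies (2), which clearly implies (3). The last claim is Theorem \ref{thm:main}(iii).
\end{proof}

\begin{corollary}
Let $G\colon\D\to\D'$ be an equivalence between the underlying categories of two triangulated categories, not assumed to be exact or to commute with the shifts. Suppose that $\D^\natural$ has no nonzero abelian direct factor. Then $G$ induces an isomorphism between the posets of $t$-structures, and $G(\tee[1])=G(\tee)[1]$ for every $\tee$. If $\D=\Ho(\C)$ and $\D'=\Ho(\C')$, then $G$ also identifies the weak, and the orthogonal, factorization systems of $\C$ with those of $\C'$.
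\end{corollary}
\begin{proof}
The hypothesis passes to $\D'$. An abelian direct factor of $\D$ is also one of $\D^\natural$, and likewise for $\D'$. So everything except compatibility with shifts follows from Theorem \ref{thm:main} and Corollary \ref{cor:same}.

Let $\tee=(\T,\F)$, and put $\E_1=\{f\mid C_f\in\T[1]\}$ and $\M_1=\{g\mid C_g\in\F[1]\}$. We check that this is a weak factorization system. Lifting follows from Proposition \ref{prop:lifting}. An arrow $u\colon X\to Y$ factors as required through the fibre of $Y\to C_u\to\tau_{<1}C_u$, by the octahedral axiom. By $(\star\star)$ and injectivity, $f\in\E_1$ if and only if neither $\coker f$ nor $(\ker f)[1]$ has a nonzero arrow to $\F[1]$. So $\E_1$ is closed under retracts, and dually so is $\M_1$.

The image of this system under $G$ is coherent, by Theorem \ref{thm:coherent}. For $X\in\T$, the arrow $X\to0$ lies in $\E_1$. Applying Lemma \ref{lem:cones} in $\D'$ gives $(GX)[1]\in G(\T[1])$. Thus $G(\T)[1]\subseteq G(\T[1])$. The same argument for a quasi-inverse of $G$ gives the opposite inclusion.
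\end{proof}

\section{Uniqueness of lifts.}
A weak factorization system on $\D$ is orthogonal precisely when $df=0$ and $gd=0$, with $f\in\E$ and $g\in\M$, imply $d=0$. This turns out to be a strong homological restriction.

\subsection{\textsc{Orthogonal torsion theories.}}
\begin{theorem}\label{thm:strict}
For a $t$-structure $\tee$ on $\D$, the following are equivalent:
\begin{enumerate}
\item $\fF(\tee)$ is an orthogonal factorization system on the ordinary category $\D$;
\item an arrow that factors both through $\D_{\ge1}$ and through $\D_{\le-2}$ is zero;
\item $\D(\D_{\le-2},\D_{\ge1})=0$, and for all $V\xrightarrow{a}H\xrightarrow{b}U$ with $V\in\D_{\le-2}$, $H$ in the heart and $U\in\D_{\ge2}$, there is $y\in\End(H)$ with $ya=a$ and $by=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2). Let $d\colon B\to X$ factor through $B\to U$ and through $V\to X$, where $U\in\D_{\ge1}$ and $V\in\D_{\le-2}$. The fibre $f\colon A\to B$ of the first arrow lies in $\E$, since $U$ and $U[-1]$ have no nonzero arrows to $\D_{<0}$. Dually, the cone $g\colon X\to Y$ of the second arrow lies in $\M$. We have $df=0$ and $gd=0$, so $d=0$.

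(2)$\Rightarrow$(3). The first assertion is immediate, and gives $ba=0$. Form a triangle $U[-1]\to U'\xrightarrow{p}H\xrightarrow{b}U$, and write $a=pa'$. Let $q\colon V'\to V$ be the fibre of $a$. The arrow $a'q$ factors through $V$. It also factors through $U[-1]$, because $pa'q=0$. So $a'q=0$, and $a'=za$ for some $z\colon H\to U'$. Take $y=pz$.

(3)$\Rightarrow$(1). We first prove (2) for arrows $c\colon B\to X$ with $B\in\D_{\le-1}$ and $X\in\D_{\ge0}$. Truncation gives triangles
\[
H[-1]\to B\xrightarrow{q}V\xrightarrow{a}H,\qquad U[-1]\to X\xrightarrow{p}H'\xrightarrow{b}U,
\]
with $V\in\D_{\le-2}$, $U\in\D_{\ge2}$, and $H,H'$ in the heart. If $c$ factors as in (2), then $c=c'q$ for some $c'$, and $pc=0$. Hence $pc'=xa$ for some $x\colon H\to H'$. Apply (3) to $a$ and $bx$, obtaining $y$ with $ya=a$ and $bxy=0$. Write $xy=pz$. Then $p(c'-za)=0$, so $c'-za$ lifts to an arrow $V\to U[-1]$, which vanishes. Thus $c=zaq=0$.

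Now let $f\colon A\to B$ lie in $\E$ and $g\colon X\to Y$ in $\M$, and let $d\colon B\to X$ satisfy $df=0$ and $gd=0$. Then $Rd=0$, so $d=\eps_Xd'$ for some $d'$. Since $\eps_Y\,Sg\,d'=0$, the arrow $Sg\,d'$ factors through $\partial_Y$, whose domain lies in $\D_{\le-2}\subseteq\D_{<0}$. By the universal property of $\eta_B$, we get $d=\eps_Xc_1\eta_B$, where $c_1\colon RB\to SX$ factors through $RY[-1]$.

Since $\eps_Xc_1\,Rf\,\eta_A=df=0$ and $SA[1]\in\D_{\ge0}$, we can write $\eps_Xc_1\,Rf=\eps_Xw\delta_A$ with $w\colon SA[1]\to SX$. Put $c_2=w\delta_A(Rf)^{-1}$. Then $\eps_X(c_1-c_2)=0$, so $c_1-c_2$ factors through $RX[-1]$. Hence $c_2$ factors both through $SA[1]\in\D_{\ge1}$ and through $RX[-1]\oplus RY[-1]\in\D_{\le-2}$. By the case just treated, $c_2=0$. Therefore $d=\eps_Xc_2\eta_B=0$.
\end{proof}

\begin{remark}
The Postnikov $t$-structure on spectra violates (3), because of the nonzero arrow $\mathrm{Sq}^3\colon H\mathbb F_2[-2]\to H\mathbb F_2[1]$. A $t$-structure with $\D_{\ge1}=\D_{\ge0}$ satisfies (3) only if it is a product decomposition of $\D$. So non-unique lifts must be allowed if the 1-categorical theory is to cover the usual examples.
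\end{remark}

From now on $\Lambda$ is a finite-dimensional algebra over a field. By \cite[Theorem \textbf{II.2.3}]{HRS}, $\Lambda$ is quasitilted if and only if it has global dimension at most $2$ and every indecomposable module has projective or injective dimension at most $1$.

\begin{corollary}
The weak torsion theory of the standard $t$-structure on $\DL$ is orthogonal if and only if $\Lambda$ is quasitilted.
\end{corollary}
\begin{proof}
The first half of (3) says that the global dimension is at most $2$. A module $H$ has injective dimension at most $1$ exactly when $\D(\D_{\le-2},H)=0$. It has projective dimension at most $1$ exactly when $\D(H,\D_{\ge2})=0$.

If $H$ is indecomposable, then $\End(H)$ is local, so $y$ or $1-y$ is invertible. Thus (3) forces $b=0$ or $a=0$ for every pair $(a,b)$, and one of the two dimensions is at most $1$. Conversely, let $\Lambda$ be quasitilted. Write $H=H'\oplus H''$, where $H'$ has projective dimension at most $1$ and $H''$ has injective dimension at most $1$. The projection onto $H'$ is the required $y$.
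\end{proof}

\subsection{\textsc{Arbitrary orthogonal systems.}}
Recall that $\Lambda$ is \emph{piecewise hereditary} if $\DL$ is triangle equivalent to the bounded derived category of a hereditary abelian category. Happel and Zacharia \cite[Theorem \textbf{3.2}]{HZ} proved that this holds if and only if there is a common bound on the lengths of the indecomposable minimal bounded complexes of finitely generated projective $\Lambda$-modules.

\begin{theorem}\label{thm:ph}
Let $\Lambda$ be connected. The ordinary category $\D=\DL$ has an orthogonal factorization system other than (iso, all) and (all, iso) if and only if $\Lambda$ is piecewise hereditary.
\end{theorem}
\begin{proof}
The standard $t$-structure of a hereditary abelian category has $\D(\D_{\le-2},\D_{\ge0})=0$. So it satisfies Theorem \ref{thm:strict}(3) with $y=0$. This proves one direction.

Conversely, let $(\E,\M)$ be a nontrivial orthogonal system. We may assume that $\Lambda$ is not semisimple. Then the system is coherent, by Theorem \ref{thm:coherent} and Example \ref{ex:gen}. Put
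\[
\cP=\{X\mid(X\to0)\in\E\},\qquad\cI=\{Y\mid(0\to Y)\in\M\}.
\]
By Proposition \ref{prop:lifting}, $X\in\cP$ if and only if $\D(X[1],C_g)=0$ for all $g\in\M$. Hence $\cP$ is closed under extensions and summands, and every $f$ with $C_f\in\cP[1]$ lies in $\E$. Lemma \ref{lem:cones} and cancellation give $C_f\in\cP$ for every $f\in\E$. In particular $\cP\neq0$ and $\cP[1]\subseteq\cP$. Dually, $\cI$ is closed under extensions and summands, every $g$ with $C_g\in\cI$ lies in $\M$, and $C_g[-1]\in\cI$ for every $g\in\M$. So $\cI\ne0$ and $\cI[-1]\subseteq\cI$.

As in the proof of (1)$\Rightarrow$(2) above, an arrow that factors both through $\cP[1]$ and through $\cI[-1]$ is zero. We deduce that
\[\tag{$\dagger$}
\text{for $Z$ indecomposable,}\quad \D(Z,\cP[1])=0\ \text{ or }\ \D(Z,\cI[-1])=0.
\]
Indeed, let $a$ and $b$ be arrows from $Z$ to objects of $\cP[1]$ and of $\cI[-1]$. Embed $Z/(\ker a+\ker b)$ in an object $X$ of $\D$. Since $X$ is injective in $\A$, the resulting arrow $Z\to X$ factors through both $a$ and $b$, so it vanishes. Thus $\ker a+\ker b=Z$. Since $Z$ is projective, there is $y\in\End(Z)$ with $ay=0$ and $b(1-y)=0$. The ring $\End(Z)$ is local, so $a=0$ or $b=0$.

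Next we show that the nonzero thick subcategory $\cG=\bigcup_n\cP[-n]$ is all of $\D$. Let $Z\notin\cG$ be indecomposable. For each $n\in\mathbb Z$ we have $Z[n+1]\notin\cP$, so $\D(Z[n],C_g[-2])\ne0$ for some $g\in\M$. Since $C_g[-2]\in\cI[-1]$, property $(\dagger)$ gives $\D(Z[n],\cP[1])=0$. Thus $Z\in{}^\perp\cG$. It follows that every object is the sum of an object of $\cG$ and an object of ${}^\perp\cG$.

Let $\delta\colon G\to Z$ with $G\in\cG$ and $Z\in{}^\perp\cG$, and form a triangle $Z[-1]\to X\xrightarrow{q}G\xrightarrow{\delta}Z$. Both $q$ and the projection of $X$ onto its summand in $\cG$ are reflections onto $\cG$. So $q$ is a split epimorphism, and $\delta=0$. Hence $\cG$ is a nonzero direct factor closed under all shifts. By Example \ref{ex:gen} it contains every $\Lambda[n]$, so its complement is zero and $\cG=\D$. Dually, $\bigcup_n\cI[n]=\D$.

There are finitely many simple modules, so for some $n\ge0$ they all lie in $\cP[-n]\cap\cI[n]$. For a simple module $L$, we then have $L[j]\in\cP[1]$ when $j>n$, and $L[j]\in\cI[-1]$ when $j<-n$. A minimal bounded complex $Z$ of projectives satisfies $\D(Z,L[j])=\mathrm{Hom}_\Lambda(Z_j,L)$, where $j$ is the homological degree. If $Z$ is indecomposable, $(\dagger)$ applied to the shifts of $Z$ shows that the degrees of its nonzero terms differ by at most $2n+1$. By the theorem of Happel and Zacharia, $\Lambda$ is piecewise hereditary.
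\end{proof}

\section{Three exercises.}
The following examples illustrate the hypotheses of Sections \textbf{3} and \textbf{4}. Here $k$ is a field.

\begin{exercise}[The semisimple exception]
Show that the weak torsion theories on $\mathbf D^b(\mathrm{mod}\,k)$ correspond to arbitrary subsets $J\subseteq\mathbb Z$, and the $t$-structures to the upward closed ones. Compute the defect.
\end{exercise}
\noindent\textit{Hint:} Let $\T$ consist of the objects with homology in degrees belonging to $J$. The defect lives in the degrees $(J+1)\smallsetminus J$.

\begin{exercise}[Factorizations are needed]
Show that the maps of spectra that are injective on $\pi_0$ are defined by a right lifting property in the stable homotopy category, but are not the right class of a weak factorization system on it.
\end{exercise}
\noindent\textit{Hint:} Lift against $\mathbb S\to0$, where $\mathbb S$ is the sphere spectrum. The defect would contain $\mathbb S[1]$.

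\begin{exercise}[Idempotents are needed for the converse]
Triangulate the finite-dimensional $k$-vector spaces with the identity as shift, and let $\D$ be the triangulated subcategory of spaces of even dimension. Show that every weak factorization system on $\D$ is coherent, although $\D^\natural$ is abelian.
\end{exercise}
\noindent\textit{Hint:} If the defect is nonzero, then $\E$ consists of surjections and $\M$ of injections. Consider a map of rank one.

\end{document}
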